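\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Smoothness of intersections with Schubert varieties]{Smoothness and rational smoothness of intersections of Schubert varieties and smooth $T$-stable subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, Schubert varieties, GKM varieties, rational smoothness}
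\subjclass[2020]{Primary 14M15; Secondary 05E14, 14L30}

\begin{abstract}
The closure of a Bia{\l}ynicki-Birula cell in a smooth GKM variety may meet a smooth torus-stable subvariety in a singular set. Hong, Lee, and Park showed that the smoothness of this intersection is detected by the regularity of its graph, under a hypothesis on tangent spaces which holds for Schubert varieties of type $A$. We give a necessary and sufficient condition for smoothness without that hypothesis. It applies to all flag varieties, and in simply laced types it reduces to regularity. For regular semisimple Hessenberg varieties of any type, we prove that a connected intersection with a Schubert variety is rationally smooth exactly when its graph is regular, and we determine the smooth and the rationally smooth intersections. An example in type $B_3$ shows that this equivalence fails for general smooth subvarieties.
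\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Much of the local geometry of a \emph{Schubert variety} is visible in its graph of torus-stable curves. By a theorem of Carrell and Peterson~\cite{Carrell}, the variety is rationally smooth if and only if this graph is regular. In simply laced types, Peterson proved that it is then smooth (see~\cite{CK}).

Hong, Lee, and Park~\cite{HLP} considered the following wider setting. Let $X$ be a smooth GKM variety for a torus $T$, let $\Omega_w$ be the closure of a Bia{\l}ynicki-Birula cell $\Omega_w^\circ$, and let $Y\subseteq X$ be a smooth $T$-stable subvariety meeting $\Omega_w^\circ$. Write $\Gamma(Z)$ for the graph of $T$-fixed points and $T$-curves of a closed $T$-stable subset $Z$. Their main theorem \cite[Theorem~1.1]{HLP} says that a connected intersection $\Omega_w\cap Y$ is smooth if and only if $\Gamma(\Omega_w\cap Y)$ is regular, provided that
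\begin{equation}\label{eq:TE}
T_v\Omega_w\text{ is spanned by tangent lines of $T$-curves for all }v\in(\Omega_w\cap Y)^T.
\end{equation}
Schubert varieties satisfy \eqref{eq:TE} in type $A$, but not in general (see~\cite{GK}). The applications to Hessenberg varieties in \cite{HLP} and \cite{CHP} are accordingly confined to type $A$.

\medskip
Our aim is to remove \eqref{eq:TE}, and to find out what regularity means in its absence. Unless we say otherwise, intersections carry the reduced structure. For $v\in Z^T$, let $\wt(Z,v)$ be the set of tangent weights of the $T$-curves of $Z$ through $v$. We call $\Gamma(Z)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\prod_{\beta\in\wt(Z,u)\setminus\{\alpha\}}\beta\;\equiv\prod_{\beta\in\wt(Z,v)\setminus\{-\alpha\}}\beta \pmod{\alpha}
\end{equation}
for every edge $\{u,v\}$, where $\alpha$ is the weight of the edge at $u$. Comparing degrees shows that a connected balanced graph is regular.

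\begin{theorem}\label{thm:main}
Let $X$ be a smooth GKM variety and let $Y\subseteq X$ be a smooth $T$-stable subvariety. Assume that $Z=\Omega_w\cap Y$ is nonempty and connected.
\begin{enumerate}
\item Let $\Omega_w^\circ\cap Y\ne\emptyset$. Then $Z$ is smooth if and only if $Z$ is irreducible and $\Gamma(Z)$ is balanced. If $\Gamma(Z)$ is balanced, then $\overline{\Omega_w^\circ\cap Y}$ is smooth.
\item Let $\Omega_w$ be a union of cells. Then $\Gamma(Z)$ is regular if and only if $Z$ satisfies Poincar\'e duality over $\Q$, and in this case $Z$ is irreducible. Moreover,
\[
\Gamma(Z)\text{ is balanced}\iff Z\text{ is smooth}\iff Z\text{ satisfies Poincar\'e duality over }\Z.
\]
\end{enumerate}
\end{theorem}

Taking $Y=X$, we see that a cell closure in any smooth GKM variety is smooth if and only if its graph is balanced. Irreducibility cannot be dropped from (1), or replaced by a condition on the weighted graph (Example~\ref{ex:nonstratified}).

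The proof follows the equivariant multiplicity of $Z$ from one vertex to the next. The use of equivariant multiplicities to detect smooth points goes back to Rossmann, Kumar, and Brion \cite{Rossmann,Kumar,Brion97}, and their relation to Poincar\'e duality is due to Brion~\cite{Brion00}. Carrell and Kuttler~\cite{CK} gave other smoothness criteria for $T$-stable subvarieties, which involve limits of tangent spaces along $T$-curves.

\medskip
Now let $G$ be a semisimple group with root system $\Phi$, and let $X_w=\overline{X_w^\circ}$ be a Schubert variety in $G/P$. For an edge $C$ of $\Gamma(Z)$ with weight $\alpha$ at an endpoint $v$, let $n_C(v)$ be the number of $\beta\in\wt(Z,v)\setminus\{\alpha\}$ with $(\alpha+\beta)/2\in\Phi$.

\begin{theorem}\label{thm:flag}
Let $Y\subseteq G/P$ be a smooth $T$-stable subvariety. Let $Z$ be a connected component of $X_w\cap Y$, or the closure of $X_w^\circ\cap Y$. Then $Z$ is smooth if and only if $\Gamma(Z)$ is balanced. In particular:
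\begin{enumerate}
\item if $G$ is simply laced, then $Z$ is smooth if and only if $\Gamma(Z)$ is regular;
\item if $G$ has no factor of type $G_2$, then $Z$ is smooth if and only if $\Gamma(Z)$ is regular and $n_C(u)=n_C(v)$ for every edge $C=\{u,v\}$.
\end{enumerate}
\end{theorem}

The Carrell--Peterson theorem suggests a stronger statement: in every type, a connected intersection $X_w\cap Y$ with regular graph should be rationally smooth. This is false. Example~\ref{ex:B3} gives an intersection in type $B_3$ which has a regular graph and has two branches along a divisor. We prove, however, that the statement is true for \emph{regular semisimple Hessenberg varieties}.

Such a variety $\Hess(s,I)\subseteq G/B$ is given by a regular element $s\in\operatorname{Lie}(T)$ and a lower ideal $I\subseteq\Phi^+$. Put $\Inv(w)=\{\beta\in\Phi^+\mid w\beta<0\}$, let $r_\beta$ be the reflection in $\beta$, and let $J$ be the set of simple roots $\alpha$ with $r_\alpha w<w$. Schubert and Hessenberg varieties are products over the simple factors of $G$, so we take $G$ simple. Call $(I,w)$ \emph{exceptional} if $G$ has type $G_2$, with short simple root $a$ and long simple root $b$, and
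\[
I=\{a,\ b,\ a+b,\ 2a+b\},\qquad w=r_ar_br_ar_b .
\]

\begin{theorem}\label{thm:Hess}
Let $G$ be simple and let $Z=X_w\cap\Hess(s,I)$ be connected. If $(I,w)$ is exceptional, then $Z$ is smooth. Otherwise the following are equivalent.
\begin{enumerate}
\item $\Gamma(Z)$ is regular.
\item $Z$ is rationally smooth.
\item $X_w$ is rationally smooth and
\begin{equation}\label{eq:count}
|\Inv(w)\setminus I|=|\Phi_J^+\setminus I|.
\end{equation}
\end{enumerate}
Under these conditions the scheme-theoretic intersection is reduced, and near each $T$-fixed point $X_w$ is analytically isomorphic to $Z\times\C^c$, where $c=|\Phi_J^+\setminus I|$. In particular, for a nonexceptional pair, $Z$ is smooth if and only if $X_w$ is smooth and \eqref{eq:count} holds.
\end{theorem}

Thus (1) and (2) are equivalent in all types. This extends \cite[Theorem~1.2]{HLP}, which is the case of type $A$, and the Carrell--Peterson criterion, which is the case $I=\Phi^+$ and is used in our proof. Condition (3) is a uniform counterpart of the seven patterns found in type $A$ by Cho, Huh, and Park \cite[Theorem~C]{CHP}. It shows that, apart from the exceptional pair, a singular Schubert variety never has a smooth connected intersection with $\Hess(s,I)$.

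\medskip
Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:flag} are proved in Section~\ref{sec:smooth}, and Theorem~\ref{thm:Hess} in Section~\ref{sec:Hess}. Section~\ref{sec:questions} contains the two counterexamples and the questions that we leave open.

\section{GKM varieties, flag varieties, and Hessenberg varieties}\label{sec:prelim}
We collect here the standard facts used below. All varieties are complex.

\subsection{GKM varieties}
A \emph{smooth GKM variety} is a smooth projective $T$-variety $X$ with finitely many orbits of dimension at most one~\cite{GKM}. At a fixed point $v$, the weights of $T_vX$ are nonzero and pairwise nonproportional. On a $T$-stable affine neighborhood of $v$, choose local coordinates $x_\beta$ at $v$, indexed by these weights, with $x_\beta(tx)=\beta(t)x_\beta(x)$. Near $v$, the $T$-curves through $v$ are the coordinate axes. Each $T$-curve is a projective line with opposite weights at its two fixed points. If a closed $T$-stable subset $Z$ is smooth at $v$, then $\wt(Z,v)$ is the set of weights of $T_vZ$. Every nonempty closed $T$-stable subset has a fixed point, so smoothness can be tested at fixed points.

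Let $S=H_T^*(\mathrm{pt};\Q)$ be the polynomial ring on the characters of $T$. Let $C=\{u,v\}$ be an edge with weight $\alpha$ at $u$. Every class in $H_T^*(X;\Q)$ or $H_T^*(C;\Q)$ has restrictions to $u$ and $v$ which agree in $S/(\alpha)$. For $C\subseteq Z$, we denote the two sides of \eqref{eq:balanced} by $e_C(Z,u)$ and $e_C(Z,v)$. They are nonzero elements of the polynomial ring $S/(\alpha)$. The top Chern class of the normal bundle of $C$ gives
\begin{equation}\label{eq:ambient}
e_C(X,u)=e_C(X,v).
\end{equation}

Fix a generic one-parameter subgroup $\lambda$. A weight is \emph{positive} or \emph{negative} according to its pairing with $\lambda$, and $\wt(Z,v)=\wt^+(Z,v)\sqcup\wt^-(Z,v)$. The \emph{cell}
\[
\Omega_v^\circ=\{x\in X\mid \lim_{t\to0}\lambda(t)x=v\}
\]
is locally closed and $T$-isomorphic to the sum of the positive weight spaces of $T_vX$~\cite{BB73}. Near $v$ it is the zero set of the coordinates of negative weight. The fixed points can be ordered so that every initial union of cells is closed~\cite{BB76}. We fix such an order. The cells of a smooth $T$-stable subvariety $Y$ are the sets $\Omega_v^\circ\cap Y$ with $v\in Y^T$.

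A projective variety $Z$ of dimension $n$, possibly reducible, satisfies \emph{Poincar\'e duality} over $A=\Z$ or $\Q$ if $H^{2n}(Z;A)\cong A$ and the cup product pairing into this group is perfect. It is \emph{rationally smooth} if it has the rational local cohomology of $\C^n$ at every point. A connected rationally smooth projective variety satisfies Poincar\'e duality over $\Q$.

\subsection{Flag varieties}
Let $T\subseteq B\subseteq P\subseteq G$ be a maximal torus, a Borel subgroup, and a parabolic subgroup. Let $W$ be the Weyl group and $\Delta$ the set of simple roots. For $K\subseteq\Delta$, we write $\Phi_K$ and $W_K$ for the corresponding subsystem and subgroup. The variety $G/P$ is a smooth GKM variety whose weights are roots. For dominant $\lambda$ its cells are the $B$-orbits $X_w^\circ$, so every $X_w$ is a union of cells. The opposite Schubert varieties used in \cite{HLP} are the translates of these by the longest element of $W$.

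In $G/B$, the graph $\Gamma(X_w)$ has as vertices the Bruhat interval $[e,w]$, and as edges all pairs $\{v,vr_\beta\}\subseteq[e,w]$ with $\beta\in\Phi^+$. We call $\beta$ the \emph{label} of this edge. Its weight at $v$ is $-v\beta$.

\begin{theorem}[Carrell--Peterson, see \cite{Carrell}]\label{thm:CP}
A Schubert variety $X_w\subseteq G/B$ is rationally smooth if and only if $\Gamma(X_w)$ is regular.
\end{theorem}

\subsection{Hessenberg varieties}
Let $I\subseteq\Phi^+$ be a lower ideal for the root order, and put $H=\mathfrak b\oplus\bigoplus_{\beta\in I}\mathfrak g_{-\beta}$. For regular $s\in\operatorname{Lie}(T)$, the variety
\[
\Hess(s,I)=\{gB\in G/B\mid s\in\Ad(g)H\}
\]
is the zero scheme of the section defined by $s$ of the bundle $\mathcal Q$ with fibers $\mathfrak g/\Ad(g)H$. It is smooth and $T$-stable, it contains every $v\in W$, and its set of tangent weights at $v$ is $-vI$~\cite{DPS}. Hence $\Gamma(X_w\cap\Hess(s,I))$ is obtained from $\Gamma(X_w)$ by keeping the edges whose labels lie in $I$.

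\section{Smoothness}\label{sec:smooth}
In this section, $Z$ is a closed $T$-stable subset of a smooth GKM variety $X$. The first lemma is a local form of an inequality in~\cite{Carrell}.

\begin{lemma}\label{lem:parameters}
Each $v\in Z^T$ is an isolated common zero on $Z$ of the functions $x_\beta$ with $\beta\in\wt(Z,v)$. In particular, $\dim_vZ\le|\wt(Z,v)|$.
\end{lemma}
\begin{proof}
Suppose that the zero set has a component $N$ of positive dimension through $v$. If $\dim N\geq2$, cut $N$ by a coordinate which does not vanish identically on it, and take a component through $v$. This component is $T$-stable of dimension $\dim N-1$. Repeating, we find a $T$-curve through $v$ in $N$. Its weight $\beta$ lies in $\wt(Z,v)$, and $x_\beta$ does not vanish on it, a contradiction.
\end{proof}

\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item If $Z$ is irreducible, $v\in Z^T$, and $\wt^-(Z,v)=\emptyset$, then $\Omega_v^\circ$ contains a dense open subset of $Z$.
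\item If $Z$ is connected, then so is $\Gamma(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathfrak q\subseteq\cO=\cO_{Z,v}$ be generated by the $x_\beta$ with $\beta\in\wt(Z,v)$. By Lemma~\ref{lem:parameters}, each $\cO/\mathfrak q^k$ is finite-dimensional. Grade it by $\lambda$, so that $x_\beta$ has degree $\langle\beta,\lambda\rangle$. The generators of $\mathfrak q$ have positive degree, so all degrees in $\cO/\mathfrak q^k$ are at least the least degree in $\cO/\mathfrak q$. If $\gamma$ is negative, a fixed power of $x_\gamma$ therefore lies in $\bigcap_k\mathfrak q^k=0$. Thus $Z\subseteq\Omega_v^\circ$ near $v$.

(2) Two components which meet share a fixed point, so we may assume that $Z$ is irreducible. By (1), at most one vertex has no negative weight. If an edge $\{v,u\}$ has negative weight at $v$, then $v\in\Omega_u$, so $u$ comes after $v$ in our order. Following such edges leads from any vertex to the one without negative weights.
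\end{proof}

Suppose that $Z$ is irreducible and $|\wt(Z,v)|=\dim Z$. Near $v$, the equations $x_\beta=0$ for $\beta\in\wt(Z,v)$ define a smooth subvariety $M$ of complementary dimension, which meets $Z$ only at $v$. Let $m_v\ge1$ be the intersection multiplicity of $Z$ and $M$ at $v$.

\begin{lemma}\label{lem:mult}
In this situation, $m_v=1$ if and only if $Z$ is smooth at $v$. The class $[Z]\in H_T^*(X;\Q)$ satisfies
\begin{equation}\label{eq:class}
[Z]|_v\prod_{\beta\in\wt(Z,v)}\beta=m_v\prod_{\beta\in\wt(X,v)}\beta .
\end{equation}
If both endpoints of an edge $C=\{u,v\}$ of $\Gamma(Z)$ have degree $\dim Z$, then
\begin{equation}\label{eq:transport}
m_v\,e_C(Z,u)=m_u\,e_C(Z,v).
\end{equation}
\end{lemma}
\begin{proof}
If $Z$ is smooth at $v$, it is transverse to $M$. The converse is the criterion of multiplicity one \cite[Proposition~7.2]{Fulton}. On a small $T$-stable neighborhood of $v$ we have $[Z]\cdot[M]=m_v[v]$ equivariantly, and restriction to $v$ gives \eqref{eq:class}; compare \cite[\S4]{Brion97}. Cancel the weight of $C$ in \eqref{eq:class} and reduce modulo that weight. We obtain $[Z]|_v\,e_C(Z,v)=m_v\,e_C(X,v)$, and likewise at $u$. Since $[Z]|_u$ and $[Z]|_v$ have the same reduction, \eqref{eq:ambient} gives \eqref{eq:transport}.
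\end{proof}

Part (1) of the next proposition is the argument of \cite[Proposition~3.4]{HLP}.

\begin{proposition}\label{prop:regular}
Let $Z$ be connected and smooth at some fixed point $w$, and let $Z_1$ be the irreducible component containing $w$. Suppose that $\Gamma(Z)$ is regular.
\begin{enumerate}
\item We have $\Gamma(Z_1)=\Gamma(Z)$, and the degree of this graph is $\dim Z_1$.
\item For each edge $C=\{u,v\}$, the element $e_C(Z,u)$ is a positive rational multiple of $e_C(Z,v)$. Every two-dimensional space $\Pi$ containing the weight of $C$ satisfies $|\wt(Z,u)\cap\Pi|=|\wt(Z,v)\cap\Pi|$.
\item The variety $Z_1$ is smooth if and only if $\Gamma(Z)$ is balanced.
\end{enumerate}
\end{proposition}
\begin{proof}
The degree at $w$ is $\dim Z_1$. By Lemma~\ref{lem:parameters}, all edges of $\Gamma(Z)$ at a fixed point of $Z_1$ lie in $Z_1$. As $\Gamma(Z)$ is connected, (1) follows.

Now \eqref{eq:transport} applies to $Z_1$ along every edge and gives the first claim of (2). By unique factorization in $S/(\alpha)$, where $\alpha$ is the weight of $C$, the linear factors of $e_C(Z,u)$ and $e_C(Z,v)$ agree up to scalars. This is the second claim.

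Finally, \eqref{eq:transport} shows that the graph is balanced if and only if the numbers $m_v$ of $Z_1$ are all equal. Since $m_w=1$, Lemma~\ref{lem:mult} gives (3).
\end{proof}

\begin{proposition}\label{prop:cells}
Let $Z$ be a nonempty connected closed union of cells of a smooth $T$-stable subvariety $Y$. Then $Z$ is smooth at some fixed point, and all the conclusions of Theorem~\ref{thm:main}(2) hold for $Z$.
\end{proposition}
\begin{proof}
The last cell of $Z$ is open in $Z$, so its fixed point is a smooth point. Let $Z_1$ be the component through that point. The cell of $Z$ at $v$ has dimension $|\wt^+(Z,v)|$.

Suppose that $\Gamma(Z)$ is regular, and let $v\in Z^T=Z_1^T$. Cut $Z_1$ by the functions $x_\beta$ with $\beta\in\wt^-(Z,v)$, and let $N$ be the closure of a component through $v$. Then $\dim N\ge|\wt^+(Z,v)|$ and $\wt^-(N,v)=\emptyset$. By Lemma~\ref{lem:positive}(1), $N$ is the closure of $\Omega_v^\circ\cap Y$. Thus $Z_1$ contains every cell of $Z$, and $Z$ is irreducible. Both smoothness and balancedness imply regularity, so they are equivalent by Proposition~\ref{prop:regular}(3).

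For Poincar\'e duality we follow the approach of~\cite{Brion00}. Filtering $Z$ by closed unions of cells gives a basis $(\tau_v)_{v\in Z^T}$ of $H_T^*(Z;\Z)$ over $H_T^*(\mathrm{pt};\Z)$ which maps to a basis of $H^*(Z;\Z)$. Here $\tau_v$ extends the Thom class of the cell at $v$. It vanishes at earlier fixed points, and $\tau_v|_v=\prod_{\beta\in\wt^+(Z,v)}\beta$. For an irreducible component $Z'$ of $Z$, the localization formula \cite[\S4.2]{Brion97} reads
\[
\int_{Z'}\tau=\sum_{v\in Z^T}\epsilon_v\,\tau|_v,\qquad \epsilon_v=[Z']|_v\Big/\prod_{\beta\in\wt(X,v)}\beta .
\]
By triangularity,
\[
D:=\det\Bigl(\int_{Z'}\tau_u\tau_v\Bigr)_{u,v}=\prod_{v\in Z^T}\Bigl(\epsilon_v\prod_{\beta\in\wt^+(Z,v)}\beta^2\Bigr).
\]
The constant term of the polynomial $D$ is the determinant of the corresponding pairing on $H^*(Z;\Z)$.

If $\Gamma(Z)$ is regular, then $Z'=Z$. Each edge is positive at exactly one endpoint, so \eqref{eq:class} gives $D=\pm\prod_vm_v$. Hence duality holds over $\Q$, and it holds over $\Z$ exactly when $Z$ is smooth.

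Conversely, assume duality over $\Q$, and let $Z'$ be the unique component of dimension $n=\dim Z$. Then $D\ne0$, so every $\epsilon_v$ is nonzero and every fixed point lies on $Z'$. Thus all degrees in $\Gamma(Z)$ are at least $n$. We finish by counting edges as in \cite[Theorem~4.7]{HLP}. The number of edges is the sum of the dimensions of the cells, which is $n|Z^T|/2$ because the Betti numbers are symmetric. So the average degree is $n$, and $\Gamma(Z)$ is regular. Since duality over $\Z$ implies duality over $\Q$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (1), the affine space $\Omega_w^\circ\cap Y$ is an open neighborhood of $w$ in $Z$. So Proposition~\ref{prop:regular} applies, with $Z_1=\overline{\Omega_w^\circ\cap Y}$, whenever $Z$ is smooth or $\Gamma(Z)$ is balanced. As a smooth connected variety is irreducible, (1) follows. Part (2) is Proposition~\ref{prop:cells}.
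\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
A connected component of $X_w\cap Y$ is a union of cells of $Y$, and the closure of a cell of $Y$ is irreducible with a smooth fixed point. So the first claim follows from Propositions~\ref{prop:cells} and~\ref{prop:regular}.

Assume that there is no factor $G_2$ and that $\Gamma(Z)$ is regular. Let $C=\{u,v\}$ be an edge of weight $\alpha$, and let $\Pi$ be spanned by $\alpha$ and a nonproportional root. Then $\Phi\cap\Pi$ has type $A_1\times A_1$, $A_2$, or $B_2$. Its roots other than $\pm\alpha$ have the same image $\pm\gamma_\Pi$ modulo $\alpha$, with one exception: if $\alpha$ is long in $B_2$, the long roots orthogonal to $\alpha$ have images $\pm2\gamma_\Pi$. These are precisely the roots $\beta\neq\pm\alpha$ with $(\alpha+\beta)/2\in\Phi$. Proposition~\ref{prop:regular}(2) now gives
\[
e_C(Z,u)=2^{\,n_C(u)-n_C(v)}\,e_C(Z,v).
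\]
This proves (2), and also (1), since $n_C$ vanishes in simply laced types.
\end{proof}

\section{Hessenberg varieties in arbitrary type}\label{sec:Hess}
In this section we prove Theorem~\ref{thm:Hess}. For a lower set $V$ in the Bruhat order and $v\in V$, put
\[
R(v)=\{\beta\in\Phi^+\mid vr_\beta\in V\},\qquad R_I(v)=R(v)\cap I .
\]
We say that $V$ is \emph{$I$-regular} if $|R_I(v)|$ is constant on $V$. An edge $\{v,vr_\beta\}\subseteq V$ with $\beta\notin I$ is called a \emph{chord}. The main step is to show that, under regularity, all chords of $[e,w]$ come from the left action of $W_J$.

\subsection{Rank two}
Let $\Phi$ have rank two. List the positive roots $\mu_1,\dots,\mu_m$ in angular order, and put $r=r_{\mu_1}$ and $r'=r_{\mu_m}$. These are the simple reflections, and $r_{\mu_j}=(rr')^{j-1}r$. When $V=[e,y]$ with $0<\ell(y)<m$, we choose the direction of the list so that $yr<y$.

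\begin{lemma}\label{lem:ranktwo}
Let $I$ contain both simple roots, and let $V\neq\emptyset$ be an $I$-regular lower set. Then $V=[e,y]$ for some $y$. Moreover, either $V=W$, or $V$ has no chord, or $(I,y)$ is exceptional.
\end{lemma}
\begin{proof}
A lower set which is not an interval consists of the $2k+1$ elements of length at most $k$, for some $0<k<m$. This is impossible, since a regular bipartite graph of positive degree has an even number of vertices.

So let $V=[e,y]$. We may assume that $0<k=\ell(y)<m$ and $I\ne\Phi^+$. Put $y_n=yrr'r\cdots$, with $n$ factors after $y$ and $n$ taken modulo $2m$. Then $V=\{y_0,\dots,y_{2k-1}\}$ and $y_{2i}r_{\mu_j}=y_{2i+2j-1}$. Hence
\begin{equation}\label{eq:dihedral}
R(y_{2i})=\{\mu_j\mid j\le k-i\text{ or }j>m-i\}\qquad(0\le i<k).
\end{equation}
Let $\varepsilon_j$ be $1$ if $\mu_j\in I$ and $0$ otherwise. Comparing consecutive values of $i$, we get $\varepsilon_j=\varepsilon_{j+m-k}$ for $2\le j\le k$. That is, the proper prefix $\varepsilon_2\cdots\varepsilon_k$ of the word $\varepsilon_2\cdots\varepsilon_m$ is also a suffix. Every edge has an endpoint $y_{2i}$, so if there is a chord, this prefix contains a $0$. For all ideals and both directions, the words are as follows:
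\[
\begin{array}{c|l}
A_2&01\\
B_2&001,\ 011,\ 101\\
G_2&00001,\ 00011,\ 10001,\ 01011,\ 10101,\ 11011,\ 10111.
\end{array}
\]
Only $10101$ has such a prefix, namely $101$. Then $\mu_1=b$ and $k=4$, and we obtain the exceptional pair.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $m\le4$ and $V=[e,y]$, and let $x<xr_\alpha$ lie in $V$, where $\alpha\in\Phi^+$. Then either $R(xr_\alpha)=R(x)$, or $R(xr_\alpha)$ is obtained from $R(x)$ by replacing one root $\mu\ne\alpha$ by a root $c\mu+c'\alpha$ with $c,c'>0$.
\end{lemma}
\begin{proof}
If $\ell(y)\le1$ or $V=W$, then $R$ is constant. Two cases remain.

If $y=r'r$ and $m\ge3$, then $R$ equals $\{\mu_1,\mu_m\}$ on $\{e,r'\}$ and $\{\mu_1,\mu_2\}$ on $\{r,r'r\}$. The edges between these sets are $e<r$ and $r'<r'r$, both with label $\mu_1$.

If $y=rr'r$ and $m=4$, then $R$ omits exactly one root: $\mu_3$ on $\{e,r\}$, $\mu_2$ on $\{r',rr'\}$, and $\mu_4$ on $\{r'r,rr'r\}$. The edges between these sets are:
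\[
\begin{array}{l|c|c}
\text{edges}&\text{label}&\text{replacement}\\ \hline
e<r',\quad r<rr'&\mu_4&\mu_2\to\mu_3\\
e<rr'r,\quad r<r'r&\mu_2&\mu_4\to\mu_3\\
r'<r'r,\quad rr'<rr'r&\mu_1&\mu_3\to\mu_2
\end{array}
\]
In each case the new root lies strictly between the old root and the label.
\end{proof}

\subsection{Regularity and left descents}
In this subsection, $G$ is simple and not of type $G_2$, $V=[e,w]$, and $Z=X_w\cap\Hess(s,I)$ is connected with regular graph. Since $I\subseteq\Phi_{I\cap\Delta}$, connectedness gives $V\subseteq W_{I\cap\Delta}$. Therefore
\begin{equation}\label{eq:support}
\text{every simple root in the support of a root of $R(v)$ belongs to }I .
\end{equation}

A \emph{plane} is a rank two subsystem $\Psi$ cut out of $\Phi$ by a linear subspace. Put $\Psi^+=\Psi\cap\Phi^+$; then $I\cap\Psi$ is a lower ideal of $\Psi^+$. Given $v\in V$, let $u$ be the shortest element of $vW_\Psi$. We have $u\Psi^+\subseteq\Phi^+$. So for $x\in W_\Psi$ and $\beta\in\Psi^+$, the relation $x<xr_\beta$ holds in $W_\Psi$ if and only if $ux<uxr_\beta$. Thus $x\mapsto ux$ identifies the \emph{residue} $V\cap vW_\Psi$ with a lower set of $W_\Psi$. The residue is \emph{full} if $vW_\Psi\subseteq V$.

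We call $\Psi$ \emph{linked} if $|I\cap\Psi|\ge2$, or equivalently if $I$ contains both simple roots of $\Psi$. A linked plane is \emph{proper} if $\Psi^+\not\subseteq I$. It then has type $A_2$ or $B_2$. A residue of a linked plane is connected by edges with labels in $I$, so it is $(I\cap\Psi)$-regular by Proposition~\ref{prop:regular}(2). Lemma~\ref{lem:ranktwo} shows that
\begin{equation}\label{eq:dichotomy}
\text{a residue of a linked plane is full, or is an interval without chords.}
\end{equation}
Let $\cP(v)$ be the set of proper planes whose residue at $v$ is full. By regularity of the residue, a proper plane $\Psi$ belongs to $\cP(v)$ if and only if $I\cap\Psi\subseteq R(v)$. In particular, $\cP(v)$ is determined by $R_I(v)$.

\begin{lemma}\label{lem:chord}
If $v<v'$ are joined by a chord, then $R_I(v)=R_I(v')$.
\end{lemma}
\begin{proof}
Let $\mu\in R_I(v')$, and let $\Psi$ be the plane containing $\mu$ and the label of the chord. If $\Psi$ is linked, the residue is full by \eqref{eq:dichotomy}, so $\mu\in R(v)$. Otherwise $I\cap\Psi=\{\mu\}$, and $\mu$ is simple in $\Psi$. Write $v=ux$ and $v'=ux'$ as above. The lifting property in $W_\Psi$ gives $xr_\mu\le\max(x',x'r_\mu)$, so again $\mu\in R(v)$. Hence $R_I(v')\subseteq R_I(v)$, and the two sets have the same size.
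\end{proof}

\begin{lemma}\label{lem:constant}
If $\Psi\in\cP(v)$, then $R_I$, and hence $\cP$, is constant on $vW_\Psi$.
\end{lemma}
\begin{proof}
For $\mu\in\Phi^+\setminus\Psi$, let $f(\mu)$ be the height of $\mu$ divided by its Euclidean distance from the span of $\Psi$. For $x\in W_\Psi$, set
\[
F(x)=\sum_{\mu\in R_I(ux)\setminus\Psi}f(\mu).
\]
Let $\alpha\in\Psi^+$ and $x<xr_\alpha$. We claim that $F(x)\le F(xr_\alpha)$, with equality only if $R_I(ux)=R_I(uxr_\alpha)$. For $\alpha\notin I$ this is Lemma~\ref{lem:chord}. Let $\alpha\in I$. Both sets contain $I\cap\Psi$. Each root of $I\setminus\Psi$ lies in a unique plane $\Psi'$ containing $\alpha$, and $\Psi'$ is linked. By \eqref{eq:dichotomy} and Lemma~\ref{lem:monotone}, the passage from $ux$ to $uxr_\alpha$ either preserves $R_I\cap\Psi'$ or replaces one root $\mu$ in it by $c\mu+c'\alpha$ with $c,c'>0$. Such a replacement strictly increases $f$, because it multiplies the distance by $c$ and the height by more than $c$. The claim follows.

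Let $\theta$ be the highest root of $\Psi$ and $w_\Psi$ the longest element of $W_\Psi$. Then $\theta\notin I$. In $W_\Psi$, the element $r_\theta$ has length $3$ and $w_\Psi r_\theta$ has length at most $1$, so $w_\Psi r_\theta\le r_\theta$. Using Lemma~\ref{lem:chord} twice,
\[
F(w_\Psi)=F(w_\Psi r_\theta)\le F(r_\theta)=F(e).
\]
Thus the weakly increasing function $F$ is constant, and the claim proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\delta\in R(v)$ be a simple root which lies in no member of $\cP(v)$. If $\mu\in R(v)\setminus\{\delta\}$ and $r_\delta\mu\in R(vr_\delta)$, then $\mu\in I$ if and only if $r_\delta\mu\in I$.
\end{lemma}
\begin{proof}
We have $\delta\in I$ by \eqref{eq:support}. If exactly one of $\mu$ and $r_\delta\mu$ were in $I$, the plane containing $\mu$ and $\delta$ would be proper, with a chord in its residue at $v$. By \eqref{eq:dichotomy} it would belong to $\cP(v)$.
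\end{proof}

\begin{lemma}\label{lem:left}
If $\Psi\in\cP(v)$, then $v\Psi\subseteq\Phi_J$.
\end{lemma}
\begin{proof}
Let $K(v)$ be the group generated by the $W_\Psi$ with $\Psi\in\cP(v)$. Repeated use of Lemma~\ref{lem:constant} shows that $vK(v)\subseteq V$ and that $\cP$ is constant on $vK(v)$.

We claim that $vK(v)v^{-1}$ does not depend on $v\in V$. It suffices to compare $v$ with $v'=vr_\delta\in V$ for simple $\delta$. If $\delta$ lies in a member of $\cP(v)$ or $\cP(v')$, then $r_\delta\in K(v)=K(v')$, and we are done. Otherwise let $\Psi\in\cP(v)$. Since $\delta\in R_I(v)$, Lemma~\ref{lem:constant} gives
\[
v'W_{r_\delta\Psi}=vW_\Psi r_\delta\subseteq V .
\]
As $\delta\notin\Psi$, the reflection $r_\delta$ maps $\Psi^+$ onto $(r_\delta\Psi)^+$, and it preserves membership in $I$ on this set by Lemma~\ref{lem:cross}. So $r_\delta\Psi\in\cP(v')$. By symmetry $K(v')=r_\delta K(v)r_\delta$, which proves the claim.

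The common group $K=vK(v)v^{-1}$ satisfies $KV=V$. It therefore fixes $\sigma=\sum_{v\in V}v\rho$, where $\rho$ is a strictly dominant weight. Let $\alpha$ be simple. A term $\langle v\rho,\alpha^\vee\rangle$ is negative exactly when $r_\alpha v<v$, and it then cancels against the term of $r_\alpha v\in V$. So $\langle\sigma,\alpha^\vee\rangle\ge0$. If $\alpha\notin J$, the inequality is strict, because the positive term of $w$ survives. Thus $\sigma$ is dominant with stabilizer contained in $W_J$, and $K\subseteq W_J$.
\end{proof}

\begin{proposition}\label{prop:chords}
For every $v\in V$ we have
\[
R(v)\setminus I=(\Phi^+\cap v^{-1}\Phi_J)\setminus I,
\]
and the size of this set does not depend on $v$. Consequently $\Gamma(X_w)$ is regular and \eqref{eq:count} holds.
\end{proposition}
\begin{proof}
Since $W_JV=V$, we have $\Phi^+\cap v^{-1}\Phi_J\subseteq R(v)$. For the other inclusion, we show that $\beta\in R(v)\setminus I$ implies $v\beta\in\Phi_J$, by induction on the height of $\beta$ and for all $v$ at once.

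Choose a simple root $\delta$ with $\langle\beta,\delta^\vee\rangle>0$. It is in the support of $\beta$, so $\delta\in I$ by \eqref{eq:support}. The plane $\Psi$ containing $\beta$ and $\delta$ has simple roots $\delta$ and $\mu$, say. The root $\beta$ is not simple in $\Psi$, so $\Psi$ is irreducible and $\mu$ has smaller height than $\beta$. If $\mu\in I$, then $\Psi\in\cP(v)$ by \eqref{eq:dichotomy}, and Lemma~\ref{lem:left} applies.

Let $\mu\notin I$, and regard the residue as a lower set $V'\subseteq W_\Psi$. It has an edge with nonsimple label, so it contains an element of length $2$, and hence $r_\mu$ and $r_\delta$. By induction $u\mu\in\Phi_J$. If $r_\delta r_\mu\in V'$, induction also gives $ur_\delta\mu\in\Phi_J$, so $v\Psi=u\Psi\subseteq\Phi_J$. If not, then $V'=\{e,r_\mu,r_\delta,r_\mu r_\delta\}$. Its only edge with nonsimple label is $\{r_\delta,r_\mu r_\delta\}$, so $v\beta=\pm u\mu\in\Phi_J$. This completes the induction.

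Next let $v$ and $v'=vr_\delta$ lie in $V$, with $\delta$ simple. If $v\delta\in\Phi_J$, then $v^{-1}\Phi_J=v'^{-1}\Phi_J$. If $v\delta\notin\Phi_J$, then $r_\delta$ maps $\Phi^+\cap v^{-1}\Phi_J$ bijectively to $\Phi^+\cap v'^{-1}\Phi_J$, and it preserves membership in $I$ by Lemmas~\ref{lem:left} and~\ref{lem:cross}. So $|R(v)\setminus I|$ is constant, and therefore so is $|R(v)|$. Taking $v=e$ and $v=w$, where $R(w)=\Inv(w)$, gives \eqref{eq:count}.
\end{proof}

\subsection{Local structure and rational smoothness}
We now allow $G$ to be of any type, and explain the geometric meaning of \eqref{eq:count}.

\begin{proposition}\label{prop:product}
Suppose that both sides of \eqref{eq:count} equal $c$, and let $\mathcal Z$ be the scheme-theoretic intersection of $X_w$ and $\Hess(s,I)$. For every $v\le w$, there is an isomorphism of analytic germs $(X_w,v)\cong(\C^c,0)\times(\mathcal Z,v)$.
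\end{proposition}
\begin{proof}
The standard parabolic subgroup $P_J$ stabilizes $X_w$. Let $\mathfrak p$ be its Lie algebra. The rank of the evaluation map $\mathfrak p\otimes\cO\to\mathcal Q$ is lower semicontinuous and constant on $B$-orbits. So on $X_w$ it is smallest at $e$ and largest at $w$. At $v$, it is the number of $\beta\in\Phi^+\setminus I$ such that $-v\beta\in\Phi^+\cup\Phi_J$. This number is $|\Phi_J^+\setminus I|$ at $e$. It is $|\Inv(w)\setminus I|$ at $w$, because $w^{-1}\Phi_J^+$ consists of negative roots. Hence the rank is $c$ everywhere on $X_w$.

Let $\mathfrak a$ be the sum of the $c$ root spaces of $\mathfrak p$ which are not contained in $\Ad(v)H$. On a neighborhood $U$ of $v$ in $G/B$, evaluation embeds $\mathfrak a\otimes\cO$ as a subbundle of $\mathcal Q$. Shrink $U$, choose a projection onto this subbundle, and apply it to the section $s$. We get a map $f\colon U\to\mathfrak a$. Over the reduced space $X_w\cap U$ the images of $\mathfrak p$ and $\mathfrak a$ coincide, and $s\in\mathfrak p$. Therefore $\mathcal Z\cap U=X_w\cap f^{-1}(0)$ as schemes.

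For $\xi\in\mathfrak a$, the section $\Ad(\exp\xi)s$ vanishes at $\exp(\xi)v$. It follows that
\[
f(\exp(\xi)v)=[s,\xi]+O(|\xi|^2).
\]
Since $s$ is regular, the linear term is invertible. Thus $M=f^{-1}(0)$ is smooth of codimension $c$ at $v$, and $(\xi,x)\mapsto\exp(\xi)x$ is a local isomorphism $\mathfrak a\times M\to G/B$ at $(0,v)$. As $X_w$ is $P_J$-stable, its scheme-theoretic inverse image is $\mathfrak a\times(X_w\cap M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hess}]
First let $(I,w)$ be nonexceptional. The implication (2)$\implies$(1) follows from Theorem~\ref{thm:main}(2).

Assume (1). Outside type $G_2$, Proposition~\ref{prop:chords} and Theorem~\ref{thm:CP} give (3). In type $G_2$, either $[e,w]=W$ or $[e,w]$ has no chord. This is Lemma~\ref{lem:ranktwo} if $\Delta\subseteq I$, and otherwise connectedness forces $[e,w]\subseteq W_{I\cap\Delta}$, a group of order at most two. If $[e,w]=W$, then (3) is clear. If there is no chord, then $\Gamma(X_w)=\Gamma(Z)$ is regular and both sides of \eqref{eq:count} vanish, so (3) holds again.

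Every point of $Z$ can be moved by $T$ arbitrarily close to a fixed point. Hence Proposition~\ref{prop:product} gives (3)$\implies$(2) and the reducedness. It also shows, under (3), that $Z$ is smooth if and only if $X_w$ is. This gives the last assertion of the theorem.

Now let $(I,w)$ be exceptional, and put $Y=\Hess(s,I)$. By \eqref{eq:dihedral}, $\Gamma(Z)$ has degree $3$ at each $y_{2i}$. The interval $[e,w]$ is stable under right multiplication by $r_b$, and $r_b$ permutes the set $I\setminus\{b\}$ of short positive roots. So along an edge labeled $b$, the remaining weights at the two endpoints coincide. Thus $\Gamma(Z)$ is $3$-regular, and \eqref{eq:balanced} holds along these edges. At each vertex, exactly one weight of $Y$ is missing from $Z$, and it is a short root. The short roots form a system of type $A_2$. So along an edge $C=\{u,v\}$ of short weight $\alpha$, the two missing weights agree up to sign modulo $\alpha$. By \eqref{eq:ambient} for $Y$ we get $e_C(Z,u)=\pm e_C(Z,v)$, and the sign is positive by Proposition~\ref{prop:regular}(2). Hence $\Gamma(Z)$ is balanced and $Z$ is smooth.
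\end{proof}

\begin{example}
In type $A$, a Hessenberg function $h$ corresponds to $I=\{t_i-t_j\mid i<j\le h(i)\}$. By Theorem~\ref{thm:Hess} and the pattern criterion of~\cite{LS}, a connected intersection $X_w\cap\Hess(s,I)$ is smooth if and only if $w$ avoids $3412$ and $4231$, and
\begin{multline*}
|\{(i,j)\mid j>h(i),\ w(i)>w(j)\}|\\
=|\{(i,j)\mid j>h(i),\ w^{-1}(i)>w^{-1}(i+1)>\dots>w^{-1}(j)\}| .
\end{multline*}
Take $h=(3,3,4,4)$. For $w=4132$ both sides are $1$, so the intersection is smooth. For $w=3421$ they are $2$ and $0$. After translation by the longest element, this is the reducible intersection of \cite[Example~5.5]{HLP}.
\end{example}

\section{Further questions}\label{sec:questions}
We close with two examples which mark the limits of our theorems. The first shows that regularity need not imply rational smoothness when $Y$ is not a Hessenberg variety.

\begin{example}\label{ex:B3}
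Let $M$ be the space of $2\times2$ matrices, and give $\C^7=\C^3\oplus M$ the quadratic form $pp'+z^2+\det y$. Let $X=SO_7/P$ be the variety of isotropic flags $\ell\subset\Pi$ of dimensions $1$ and $2$, and let $T$ be the diagonal torus. The locus $\Omega=\{p'|_\Pi=0\}$ parametrizes pointed lines on a cone over a smooth quadric threefold. It is irreducible and stable under a parabolic subgroup containing $T$, so it is a Schubert variety for a suitable Borel subgroup.

Let $\phi\colon M\to M$ multiply the entries $y_{11},y_{12},y_{21},y_{22}$ by $1,2,-2,-1$. It commutes with $T$, and $\phi y$ is orthogonal to $y$. Let $Q=\{\det y=0\}\subset\PP(M)$. Consider the variety $Y'$ of pairs $([y],\ell)$, where $[y]\in Q$ and $\ell=[p:p':z:t\phi y]$ is isotropic. Each of the four charts $y_{ij}=1$ of $Q$ has as coordinates the two entries $x_1,x_2$ adjacent to $y_{ij}$. Over it, $Y'$ is the hypersurface
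\[
pp'+z^2+3t^2x_1x_2=0\qquad\text{in }\C^2\times\PP^3 .
\]
Its only singularities are four ordinary double points, given by $p=p'=z=x_1=x_2=0$. The coordinates of $\ell\wedge y$ generate the ideal of these points, because the eigenvalues of $\phi$ are distinct. So the closure $Y\subset Q\times X$ of the graph of $\Pi=\ell+\C y$ is the blowup of $Y'$ at the four points, which is smooth.

The projection $Y\to X$ is a closed embedding, since $[y]$ is locally a regular function of the flag. Indeed, where the $M$-component $\ell_M$ of $\ell$ is nonzero, $[y]=[\phi^{-1}\ell_M]$. Where some $\eta\in\{p,p',z\}$ is nonzero on $\ell$, we have $\C y=\Pi\cap\ker\eta$.

The intersection $Z=\Omega\cap Y$ is the strict transform of $\{p'=0\}\subset Y'$; on each exceptional quadric $pp'+z^2+3x_1x_2=0$, both are cut out by $p'=0$. In particular, $Z$ is irreducible. It has four fixed points over each fixed point of $Q$, with the following local equations in $\C^4$:
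\[
\begin{array}{l|l|l}
\text{chart}&\text{coordinates}&\text{equation}\\ \hline
p=1\text{ in }Y'&z,t,x_1,x_2&z^2+3t^2x_1x_2=0\\
p\text{-chart of the blowup}&p,z,x_1,x_2&z^2+3x_1x_2=0\\
x_1\text{-chart of the blowup}&p,z,x_1,x_2&z^2+3x_2=0\\
x_2\text{-chart of the blowup}&p,z,x_1,x_2&z^2+3x_1=0
\end{array}
\]
In each chart, $Z$ contains all the axes except the $z$-axis. So $\Gamma(Z)$ is $3$-regular. But in the first chart, $Z$ has two analytic branches at each point with $z=t=0$ and $x_1x_2\ne0$. Hence $Z$ is not rationally smooth.

Pulling back along the $\PP^1$-bundle $G/B\to G/P$ adds one edge at every vertex and gives an example in the full flag variety of type $B_3$. That variety is a Schubert variety in types $B_n$ ($n\ge3$) and $F_4$, so the same failure occurs there.
\end{example}

Together with Theorem~\ref{thm:flag}(1), this settles the question for arbitrary $Y$ in all simple types except $C_n$ ($n\ge2$) and $G_2$. We have not decided these.

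\begin{question}
In types $C_n$ and $G_2$, is every connected intersection $X_w\cap Y$ with regular graph rationally smooth?
\end{question}

The second example shows that, when $\Omega_w$ is not a union of cells, the weighted graph of $\Omega_w\cap Y$ does not determine whether it is smooth.

\begin{example}\label{ex:nonstratified}
Let $T=(\C^*)^3$ have the basis of characters $\chi_1,\chi_2,\tau$, and let it act on $\PP^3$ with weights $\chi_1,\chi_2,-\chi_2,-\chi_1$. For $c\ne0$, the invariant section $f_c=x_0x_3-cx_1x_2$ of $L=\cO(2)$ defines a smooth quadric $D_c$. All the $D_c$ have the same $T$-curves.

Let $E$ be the fiber product over $\PP^3$ of the projective completions of $L^2$ and $L$. Fix $c$, and glue two copies of $\C\times E$, with coordinates $(t,\xi,z)$ and $(t',\xi',z)$ over $\PP^3$, by
\[
t'=1/t,\qquad \xi'=t^2\xi+tf_1f_c .
\]
The result $X$ is a fiber product of two $\PP^1$-bundles over $\PP^3\times\PP^1$. Let $T$ act on $t$ with weight $\tau$, and twist its natural action on $\xi,\xi',z$ by $-\tau,\tau,\tau$. Up to sign, the six weights at a fixed point are
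\[
\chi_1+\chi_2,\quad\chi_1-\chi_2,\quad\nu,\quad\tau,\quad2\nu\pm\tau,\quad\nu+\tau,
\]
where $\nu\in\{\pm2\chi_1,\pm2\chi_2\}$ is the weight of $L$. They are pairwise nonproportional, so $X$ is a smooth GKM variety.

Let $\lambda$ take the values $2,1,-9$ on $\chi_1,\chi_2,\tau$, and let $w$ be the point $t'=\xi'=z=0$ over $[0:0:0:1]$. Then $\Omega_w$ is given by $\xi'=z=0$ in the second copy. In the first copy, where $\xi$ is finite, it is given by $z=t\xi+f_1f_c=0$.

Let $Y$ be the closure of $\{\xi=0,\ z=tf_1\}$. In the second copy it is the closure of the graph of $z=f_1/t'$, $\xi'=zf_c$. This is obtained from $\C\times\PP^3$ by blowing up the smooth center $\{f_1=t'=0\}$ and then the smooth center $\{f_c=1/z=0\}$. So $Y$ is smooth.

The intersection $\Omega_w\cap Y$ is $\{\xi=z=tf_1=f_1f_c=0\}$ in the first copy and $\{\xi'=z=f_1=0\}$ in the second. Therefore
\[
\Omega_w\cap Y\cong(D_1\times\PP^1)\cup(D_c\times\{0\}).
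\]
Its weighted graph is that of $D_1\times\PP^1$ for every $c$, and so is balanced. The intersection is smooth for $c=1$, and it is connected and reducible for $c=2$.
\end{example}

Finally, Theorem~\ref{thm:flag} characterizes the smooth Hessenberg Schubert varieties $\overline{X_w^\circ\cap\Hess(s,I)}$ by their own graphs, in every type. Our proof of rational smoothness uses the whole Bruhat interval, so it does not apply to these closures when $X_w\cap\Hess(s,I)$ is reducible.

\begin{question}
Outside simply laced types, is $\overline{X_w^\circ\cap\Hess(s,I)}$ rationally smooth whenever its own graph is regular?
\end{question}

\end{document}
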